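\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\SNR}{{\sf SNR}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\mA}{{\bf A}}
\newcommand{\mB}{{\bf B}}
\newcommand{\mF}{{\bf F}}
\newcommand{\mG}{{\bf G}}
\newcommand{\mH}{{\bf H}}
\newcommand{\mI}{{\bf I}}
\newcommand{\mU}{{\bf U}}
\newcommand{\mW}{{\bf W}}
\newcommand{\mX}{{\bf X}}
\newcommand{\mY}{{\bf Y}}
\newcommand{\mS}{{\bf \Sigma}}
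\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\rnd}[1]{\left\lfloor #1\right\rceil}

\title{Universal Codes over Slow Fading Channels with\\
Near-Optimal Delay and Quasi-Linear Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A code for the coherent slow fading MIMO channel is universal if it is
reliable on every channel realization that is not in outage. We
construct universal codes that are encoded and decoded in time
quasi-linear in the block length $T$. For any number $n_t$ of transmit
antennas, any $\eps>0$ and every $T\geq n_t$, a single code is reliable
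on {\em all} channels whose mutual information exceeds its rate by
$O(T^{-1/2+\eps})$ bits per symbol. The implied constant does not grow
with the SNR, the rate or the number of receive antennas. Neither the
exponent $1/2$ nor the condition $T\geq n_t$ can be improved. The same
codes are approximately universal when $T$ is fixed and the SNR grows,
and they attain the outage probability of every fading distribution
when $T$ grows. The main step is an essentially lossless conversion of
all MIMO channels of a given mutual information into {\em one} fixed
list of binary channels. It rests on the equidistribution of random
sublattices of a perfect space-time code.
\end{abstract}

\section{Introduction}

A transmitter facing a {\em slow} fading MIMO channel has to commit to
a rate and a code before the channel is realized. The most it can hope
for is that decoding succeeds whenever the mutual information of the
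realized channel exceeds the rate. Codes with this property are called
{\em universal}. They exist by the compound channel coding theorem
\cite{RV68}, but that theorem offers neither a short block length nor
a feasible decoder.

Tavildar and Viswanath \cite{TV06} relaxed the requirement to the scale
of the diversity-multiplexing tradeoff \cite{ZT03}, on which a loss of
$o(\log\SNR)$ bits per symbol is invisible. They characterized the
resulting {\em approximately} universal codes by a criterion on pairs
of codewords, and asked for MIMO codes that meet it and are simple to
decode. In this paper we return to the problem that motivated theirs,
without the approximation. How long must a code be, and how hard to
decode, if it is to work on {\em every} channel whose mutual information
exceeds the rate by $\Delta$ bits?

Even on a single known Gaussian channel, the block length must be of
order $\Delta^{-2}$. Our main result is that universality costs almost
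nothing beyond this. For a fixed number of transmit antennas and any
$\eps>0$, a block length of order $\Delta^{-2-\eps}$ is enough, {\em
uniformly in the SNR and the rate}, and the code can be encoded and
decoded in quasi-linear time. The result takes the form of one bound on
the error probability, valid for every block length from the minimal one
upward. Approximate universality and exact universality are two limits
of that bound.

Much is known about the separate parts of this problem. Codes from
cyclic division algebras are approximately universal with minimal delay
\cite{EKPKL06}, and they can be given a cubic shape \cite{ORBV06,ESK07}.
Jald\'en and Elia \cite{JE10} showed that they stay approximately
universal under lattice-reduction-aided linear decoding, which answers
the question of \cite{TV06} on the scale of the tradeoff. Ordentlich and
Erez \cite{OE15} combined these codes with an integer-forcing receiver
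and came within a constant of the mutual information of every channel;
a related constant gap result is in \cite{LV17}. These gaps do not
vanish with the block length. Campello, Ling and Belfiore \cite{CLB18}
removed the gap with an ensemble of algebraic lattices. Their decoder
searches a lattice of dimension proportional to the block length, and
their simpler decoder again leaves a gap. A multilevel construction for
parallel channels is studied in \cite{CLL17}.

A second line of work approaches universality by chaining many blocks
together. D-BLAST \cite{F96} turns the MIMO channel into a parallel one,
and universal binary codes with efficient decoders are known
\cite{KRU13,HU14,SW16}. Chaining is paid for in delay. The start-up loss
of D-BLAST is proportional to the rate, so its block length must grow
with the SNR. The staircase construction of \cite{HU14} multiplies the
length $N$ of a single-channel code, itself at least of order
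$\Delta^{-2}$, by a factor of order $N\log N/\Delta$. For a {\em single}
symmetric binary-input channel, efficient codes of length
$\Delta^{-2-\eps}$ were obtained by Guruswami, Riazanov and Ye
\cite{GRY22}; see also \cite{WD21}. Those codes are tailored to their
channel. To our knowledge this scaling was not previously known for
efficient universal MIMO codes, even with two antennas and a fixed SNR.

Our approach is to make all the channels look the same, so that a code
tailored to one of them serves for all. The Alamouti scheme \cite{A98}
does this for the $2\times1$ channel by a linear map. We do it for every
MIMO channel, in distribution. The receiver sees a lattice constellation
through a linear distortion whose determinant is fixed by the mutual
information. A {\em uniformly random} lattice has the same distribution
after every distortion of a given determinant. Now a random sublattice
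of large prime index is nearly uniformly random, provided that the
lattice it is drawn from is not degenerate \cite{COU01,GM03}, and the
nonvanishing determinant property says precisely that no channel can
make the lattice of a perfect space-time code degenerate. We therefore
label the points of each block of a perfect code by their cosets in a
random chain of sublattices. Each bit of the label then sees a binary
channel that, up to a negligible error, does not depend on the MIMO
channel at all.

The results are theoretical. The constants grow quickly with the number
of transmit antennas and with $1/\eps$, and we make no claim about
performance at practical block lengths.

The model and the main result are in Sections~\ref{sec:model}
and~\ref{sec:main}. The rest of the paper builds the codes in three
stages. Section~\ref{sec:perfect} treats uncoded transmission, which
suffices for bounded block lengths. Section~\ref{sec:conversion}
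converts the MIMO channel into binary channels.
Section~\ref{sec:code} adds the power constraint and assembles the code.
The longer proofs are in the appendices.

\section{Channel Model and The Compound Formulation}\label{sec:model}

We write $n=n_t$ for the number of transmit antennas. Over a block of
$T$ symbols the channel is
\begin{equation}\label{eq:channel}
\mY=\mH\mX+\mW .
\end{equation}
The $n_r\times n$ complex matrix $\mH$ is known only to the receiver,
and $\mW$ has i.i.d.\ $\CN(0,1)$ entries. Every codeword
$\mX\in\CC^{n\times T}$ must have energy at most $nT\,\SNR$. A code has
rate at least $R$ bits/symbol if it has at least $2^{RT}$ codewords. Its
error probability on the channel $\mH$, with equally likely messages, is
denoted by $\PP_e(\mH)$. With logarithms to the base $2$, let
\[
I(\mH):=\log\det\left(\mI+\SNR\,\mH^*\mH\right).
\]
As in \cite{TV06,OE15,CLB18}, outage refers to this white-input mutual
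information: a fading distribution has outage probability
$\PP_{\rm out}(R):=\prob{I(\mH)<R}$. The channels with $I(\mH)\geq R$
form a compound channel of capacity $R$. We put no bound on the norm or
the condition number of $\mH$, or on $n_r$.

Complexity is measured in operations on real numbers. An arithmetic
step, a comparison, a rounding, an elementary function and the drawing
of a random sample each count once. Long integers are manipulated in two
indexing steps, and for those we count bit operations. The encoder is
deterministic. The decoder may add noise of its own to the received
signal; the maximum likelihood decoder, which does not, can only do
better.

Replacing $\mH$ by $\sqrt{\SNR}\,\mH$, we set $\SNR=1$ in all
constructions and proofs. The symbol $\|\cdot\|$ is the Euclidean norm
of a vector or codeword and the operator norm of a linear map, and
$\rnd{\cdot}$ rounds each coordinate to the nearest integer.

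\section{Main Result}\label{sec:main}

The following theorem covers every block length and every SNR.

\begin{thm}\label{thm:main}
Fix $n\geq1$, $0<\eps<1/2$ and $R_0>0$. There are constants $C,\delta>0$,
depending only on $n$, $\eps$ and $R_0$, with the following property. For
every $T\geq n$, $R\geq R_0$ and $\SNR>0$, there is a code of block
length $T$ and rate at least $R$, with a decoder, such that for every
$n_r$ and every $\mH$,
\begin{equation}\label{eq:main}
I(\mH)\;\geq\;R+\frac{C}{T^{1/2-\eps}}
\quad\Longrightarrow\quad
\PP_e(\mH)\;\leq\;\exp\left(-\left(T\,2^{I(\mH)-R}\right)^{\delta}\right).
\end{equation}
Encoding takes at most $CT\left(R+(\log 2T)^C\right)$ operations, and
decoding on these channels at most
$CT\left(n_r+I(\mH)+(\log 2T)^C\right)$. The code is produced in time
polynomial in $T$ and $R$ by a randomized algorithm, which succeeds with
probability at least $1-\exp(-T^\delta)$.
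\end{thm}

The randomness in the construction is used once. Its outcome is a fixed
code that satisfies \eqref{eq:main} for all $\mH$ simultaneously,
including channels chosen with knowledge of the code.

From now on $C$ and $c$ denote positive constants that depend only on
$n$, $\eps$ and $R_0$ and may change from line to line. The same
convention applies to $O(\cdot)$ and to the phrase ``$T$ is large.'' We
first draw some consequences of the theorem and then discuss its
optimality. The proof is completed in Section~\ref{sec:proof}.

\subsection{Universal Codes and Outage}

\begin{itemize}
\item Averaging \eqref{eq:main} over an arbitrary fading distribution
gives
\[
\PP_e\;\leq\;\PP_{\rm out}\left(R+CT^{-1/2+\eps}\right)+\exp(-T^\delta).
\]
As $T$ grows, the right side tends to $\PP_{\rm out}(R)$ whenever
$\PP_{\rm out}$ is continuous at $R$. The codes do not depend on the
distribution.

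\item Fix any $T\geq n$ and let $R=r\log\SNR$ with $r>0$. For every
$\theta>0$ and all large SNR,
\[
\PP_e\;\leq\;\PP_{\rm out}\left((r+\theta)\log\SNR\right)
+\exp\left(-\SNR^{\theta\delta}\right).
\]
Letting $\theta$ tend to zero, as in \cite{TV06}, shows that the codes
are approximately universal with the stated decoder.

\item A base station can broadcast a common message with one such code.
Every user whose mutual information exceeds the rate by
$CT^{-1/2+\eps}$ decodes it, whatever its number of antennas.

\item Parallel and MISO channels are special choices of $\mH$. So is a
MIMO channel with a fixed number $L$ of fading blocks, which is a block
diagonal channel with $Ln$ inputs.
\end{itemize}

\subsection{Optimality of the Block Length}

Both restrictions on the block length in Theorem~\ref{thm:main} are
needed. The arguments are standard (see \cite{PPV10} for sharper forms
of the second one), and are given in Appendix~\ref{ap:converse}.

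\begin{prop}\label{prop:converse}
Consider any code with $M\geq2$ codewords and any decoder.
\begin{enumerate}
\item If $T<n$, there are channels with arbitrarily large $I(\mH)$ on
which $\PP_e(\mH)\geq1/M$.
\item If $T$ is large, $R\geq R_0$ and $M\geq2^{RT}$, then
$\PP_e(\mH)\geq1/20$ when $\mH$ is the multiple of the identity with
$I(\mH)=R+cT^{-1/2}$.
\end{enumerate}
\end{prop}

The second statement concerns reliability on every channel above a
threshold. If the error probability is only averaged over a smooth
fading distribution, codes of unrestricted complexity can approach the
outage capacity faster \cite{YDKP14}.

\section{Perfect Codes are Universal to Within a Constant Gap}
\label{sec:perfect}

This section collects, in the form we need, facts that go back to
\cite{GCD04,JE10,OE15}. The starting point is the existence of perfect
space-time codes over QAM in every dimension.

\begin{thm}[Elia, Sethuraman and Kumar \cite{ESK07}]\label{thm:esk}
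For every $m\geq1$ there are an explicit linear isometry
$\Phi_m:\RR^{2m^2}\to\CC^{m\times m}$ and a constant $c_m>0$ such that
$|\det\Phi_m(\bs)|\geq c_m$ for all nonzero $\bs\in\ZZ^{2m^2}$.
\end{thm}

We use $n\leq m<2n$ only, and identify $\CC^{m\times m}$ with
$\RR^{2m^2}$ through $\Phi_m$. A {\em block} is a vector $\bx=\eta\bs$,
with $\bs$ an integer vector and $\eta>0$ a scale factor. If $m>n$, only
the first $n$ rows of the block are transmitted. This amounts to padding
$\mH$ with zero columns and leaves $I(\mH)$ unchanged.

\subsection{The Receiver Front End}

Let $\mB$ be the Cholesky factor defined by
$\mB^*\mB=\mI+\mH^*\mH$. Acting on $\CC^{m\times m}$ from the left, it
is also a real linear map of $\RR^{2m^2}$, and $\|\mB^{-1}\|\leq1$. Write
$\mB^{-*}$ for the adjoint of $\mB^{-1}$. The linear MMSE estimate
$\hat\bx=(\mB^*\mB)^{-1}\mH^*\mY$ of a block satisfies
\begin{equation}\label{eq:mmse}
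\mB(\bx-\hat\bx)=\mB^{-*}\bx+\bw,\qquad
\bw\sim\cN\left(0,\tfrac12\left(\mI-\mB^{-*}\mB^{-1}\right)\right),
\end{equation}
where $\bw=-\mB^{-*}\mH^*\mW$ is independent of $\bx$.

\begin{prop}\label{prop:reduction}
Let $\beta=2^{I(\mH)/(2m)}$. Given $\mB$, one can find in $O(1+I(\mH))$
operations a matrix $\mU\in{\rm GL}_{2m^2}(\ZZ)$ such that
$\beta^{-1}\mB\mU$ has determinant $\pm1$, and both this matrix and its
inverse have norm at most $K$. The constant $K\geq1$ depends only on $n$.
\end{prop}

\begin{proof}
As a real map, $\mB$ has determinant $2^{mI(\mH)}=\beta^{2m^2}$. For a
nonzero integer vector $\bs$, the arithmetic mean-geometric mean
inequality gives
\[
\|\mB\bs\|^2\geq m\left|\det\left(\mB\,\Phi_m(\bs)\right)\right|^{2/m}
\geq m\,c_m^{2/m}\beta^2 .
\]
So the lattice $\beta^{-1}\mB\ZZ^{2m^2}$ has covolume one and minimum
distance at least $c$. The lengths of the vectors in an LLL-reduced basis
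\cite{LLL82} have product at most $C$, and hence each is at most $C$.
Take $\beta^{-1}\mB\mU$ to be such a basis; Cramer's rule bounds its
inverse. For the running time, consider the product of the leading
principal minors of the Gram matrix of $\mB\mU$. It starts at no more
than $2^{CI(\mH)}$ and drops by a constant factor at each LLL swap. It is
never below one, because $\|\mB^{-1}\|\leq1$.
\end{proof}

The {\em rounding decoder} outputs $\mU\rnd{\mU^{-1}\hat\bx/\eta}$. By
\eqref{eq:mmse} and Proposition~\ref{prop:reduction},
\[
\left\|\mU^{-1}\bs-\mU^{-1}\hat\bx/\eta\right\|
\leq\frac{K\left(\|\bx\|+\|\bw\|\right)}{\eta\beta}.
\]
Therefore, whenever $\eta\beta\geq4K\|\bx\|$,
\begin{equation}\label{eq:rounding}
\prob{\mbox{rounding fails}}\leq\prob{\|\bw\|\geq\frac{\eta\beta}{4K}}
\leq C\exp\left(-c\,\eta^2\beta^2\right).
\end{equation}

\subsection{Uncoded Transmission}

\begin{prop}\label{prop:uncoded}
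For every $T\geq n$ and $R>0$ there is an explicit code of length $T$
that carries an integer number of bits, at least $RT$, and has error
probability at most
\begin{equation}\label{eq:uncoded}
CT\exp\left(-c\,2^{(I(\mH)-R)/(2n)}\right)
\end{equation}
for every message and every $\mH$. It is encoded in $O(T(1+R))$
operations and decoded in $O(T(n_r+R)+I(\mH))$ operations.
\end{prop}

\begin{proof}
Split the $T$ symbols into blocks whose widths $m$ lie in $[n,2n)$, using
at most two different widths. In a block of width $m$, let
$b=\lceil R/(2m)\rceil$, $\bs\in\{0,\ldots,2^b-1\}^{2m^2}$ and
$\eta=2^{-b-1}$. The block carries $2m^2b\geq mR$ bits, and its energy is
at most $m^2/2\leq nm$. Also $\eta^2\beta^2\geq2^{(I(\mH)-R)/m}/16$. If
$I(\mH)-R$ exceeds a suitable constant, \eqref{eq:rounding} applies to
each block and gives \eqref{eq:uncoded}. Otherwise \eqref{eq:uncoded}
exceeds one for a suitable $C$.
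\end{proof}

This settles Theorem~\ref{thm:main} for bounded $T$, as we shall see in
Section~\ref{sec:proof}. In the next two sections $T$ is large.

\section{The MIMO Channel Viewed as Fixed Binary Channels}
\label{sec:conversion}

From here on, blocks have width $n$ and real dimension $d:=2n^2$. To
close the constant gap we make $\eta$ so small that rounding is almost
never correct. It then returns $\bs-\mU\be$, where the integer error
$\be$ is close to a wide Gaussian vector. The determinant of the
covariance of $\be$ is fixed by $I(\mH)$. Its shape, and the matrix
$\mU$, depend on $\mH$ and are unknown to the transmitter. Our task in
this section is to describe $\bs$ to such a receiver, using about as many
bits as the entropy of $\be$.

\subsection{A Random Sublattice Ensemble}

Choose a prime $p$ between $T^{9d^2}$ and $2T^{9d^2}$, and put
\begin{equation}\label{eq:parameters}
\rho:=(Tp)^{1/d},\quad \nu:=\lceil\log(4T\rho)\rceil,\quad J:=d\nu,\quad
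Q:=2^\nu p,\quad h:=\frac d2\log\left(\pi\eu\rho^2\right).
\end{equation}
Thus $T^{18}\leq\rho\leq p$ and $Q\leq T^C$, while $J$ and $h$ are
$O(\log T)$. None of these numbers depends on the rate or the SNR.

Let $\cF$ be the compact set of real $d\times d$ matrices $\mF$ with
$|\det\mF|=1$ and $\|\mF\|,\|\mF^{-1}\|\leq2K$. For $\mF\in\cF$, let
$D_\mF$ be the probability distribution on $\ZZ^d$ proportional to
\[
g_\mF(\be):=\exp\left(-\|\mF\be\|^2/\rho^2\right).
\]
This is our model for the error. The value of $g_\mF$ on a set is the sum
of its values on the elements.

A {\em chain} on a lattice $L$ is a sequence of lattices
$L=L_0\supset L_1\supset\cdots\supset L_J$, each of index two in the one
before, with $L_{j+d}=2L_j$. Chains correspond to complete flags of the
binary vector space $L/2L$, so their number depends only on $d$. A {\em
random chain} $M_\bullet$ is obtained by choosing $M_0$ uniformly among
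the sublattices of $\ZZ^d$ of index $p$, and then a chain on $M_0$
uniformly. Its distribution is invariant under ${\rm GL}_d(\ZZ)$, and
\begin{equation}\label{eq:sandwich}
Q\ZZ^d\subset M_J\subset2^\nu\ZZ^d .
\end{equation}

Fix $\bv_0\in\ZZ^d\setminus M_0$ and $\bv_j\in M_{j-1}\setminus M_j$ for
$1\leq j\leq J$. Every $\bs\in\ZZ^d$ is congruent modulo $M_J$ to exactly
one sum $\sum_{j=0}^J\lambda_j\bv_j$ with $0\leq\lambda_0<p$ and
$\lambda_1,\ldots,\lambda_J\in\{0,1\}$. We call $\lambda_j$ the {\em
label} of $\bs$ at level $j$. Knowing the labels up to level $j$ is the
same as knowing the coset $\bs+M_j$. This is the labeling of multilevel
coset coding \cite{FTC00}, except that each block will have its own random
chain.

\subsection{The Universal Conversion}

Let $\be\sim D_\mF$ be independent of $M_\bullet$, and let $1\leq j\leq J$.
An observer who knows $M_\bullet$ and $\be+M_{j-1}$ has two candidates for
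$\be+M_j$. The observer guesses the more probable one, breaking ties by a
fixed rule. Let $\zeta=1$ if the guess is wrong and $\zeta=0$ otherwise.
Let $q\leq1/2$ be the posterior probability of the rejected candidate, and
quantize it as
\[
t:=\lfloor Tq+\omega\rfloor\in\{0,\ldots,T\},
\]
with an independent dither $\omega$ uniform on $[0,1)$. We denote the
distribution of $(\zeta,t)$ by $P_{\mF,j}$.

Any distribution $P$ of a pair $(\zeta,t)$ defines a symmetric
binary-input channel $\lambda\mapsto(\lambda\oplus\zeta,t)$. Its capacity
is $1-H_P(\zeta|t)$, where $H$ denotes entropy. The next theorem is the
heart of the paper. It says that these channels are essentially independent
of $\mF$, and that splitting the label into levels loses essentially
nothing.

\begin{thm}\label{thm:conversion}
Write $P_j^*$ for $P_{\mF,j}$ with $\mF=\mI$. For all $\mF\in\cF$, all
$1\leq j\leq J$ and all $(\zeta,t)$,
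\begin{equation}\label{eq:same}
\left|P_{\mF,j}(\zeta,t)-P_j^*(\zeta,t)\right|\leq CT^{-3}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:lossless}
\log p+\sum_{j=1}^JH_{P_j^*}(\zeta|t)\leq h+\frac{C(\log T)^2}{T}.
\end{equation}
\end{thm}

The proof is in Appendix~\ref{ap:conversion}. With a fixed chain, the
chain rule would make only the {\em sum} of the level entropies independent
of $\mF$, and the transmitter would not know how to divide its redundancy
among the levels. With a random chain, each level is separately independent
of $\mF$.

The proof uses the following known result. Let $\mu$ be the
${\rm SL}_d(\RR)$-invariant probability measure on the space of lattices of
covolume one in $\RR^d$. For a function $f$ on this space, the {\em Hecke
average} $\cT_pf(L)$ is the mean of $f(p^{-1/d}L')$ over the sublattices
$L'\subset L$ of index $p$.

\begin{thm}[Clozel, Oh and Ullmo \cite{COU01}]\label{thm:cou}
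For every $d\geq2$ there is a constant $C_d$ such that, for all primes $p$
and all $f\in L^2(\mu)$,
\[
\left\|\cT_pf-\int f\,d\mu\right\|_{L^2(\mu)}
\leq C_d\,p^{-1/4}\,\|f\|_{L^2(\mu)} .
\]
\end{thm}

Better exponents are available; for $d=2$ the exponent $1/4$ already follows
from \cite{GJ78}. Passing to a random sublattice in order to forget the shape
of a lattice is also a device of worst-case to average-case reductions in
cryptography \cite{BDPW20}.

\subsection{A Universal Hash}

Since the binary channels are now known, we may use codes designed for them.
Set
\[
\alpha:=\eps/4 .
\]

\begin{thm}[Guruswami, Riazanov and Ye \cite{GRY22}]\label{thm:gry}
There is an integer $\ell\geq2$, depending only on $\alpha$, such that the
following holds for every sufficiently large power $N$ of $\ell$. Every
symmetric binary-input memoryless channel has a binary linear code of length
$N$ whose rate is at least the capacity minus $N^{-1/2+\alpha}$ and whose
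error probability is at most $\exp(-N^{\alpha/18})$. The code is constructed
in polynomial time, and is encoded and decoded in $O(N\log N)$ operations.
All constants depend only on $\alpha$.
\end{thm}

This is Theorem~1.1 of \cite{GRY22}, with their parameter equal to
$\alpha/18$. The codes are polar codes. Each has the form
$\{\bu\mG:u_i=0\mbox{ for all frozen }i\}$, where $\mG$ is a product of
$O(\log N)$ layers of invertible $\ell\times\ell$ kernels. Hence the {\em
syndrome} of a word $\bv$, by which we mean the frozen part of
$\bv\mG^{-1}$, can be computed in $O(N\log N)$ operations. So can a word with
a prescribed syndrome.

Following Wyner \cite{W74}, we describe the labels of many blocks by their
syndromes. The outcome is stated below and proved in Appendix~\ref{ap:hash}.

\begin{prop}\label{prop:hash}
For each $N\leq T$ there is a hash function, specified by a random seed, that
maps $\bs=(\bs_1,\ldots,\bs_N)\in(\ZZ^d)^N$ to a fixed number
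\begin{equation}\label{eq:hashlength}
a(N)\leq Nh+CT^{1/2+\alpha}\log T
\end{equation}
of bits. There is also a recovery procedure, whose inputs are the seed, the
hash of $\bs$, matrices $\mF\in\cF$ and $\mU\in{\rm GL}_d(\ZZ)$, and the
vectors $\by_i=\bs_i-\mU\be_i$. They have the following properties.
\begin{enumerate}
\item There is a set $\cE\subset(\ZZ^d)^N$, determined by the seed, $\mF$ and
$\mU\bmod Q$, such that the procedure returns $\bs$ whenever
$\be=(\be_1,\ldots,\be_N)\notin\cE$ and $\max_i\|\be_i\|_\infty<2T\rho$.
\item Fix $\mF$ and $\mU$. Suppose that the $\be_i$ are i.i.d.\ and
independent of the seed, with a distribution within $T^{-3}$ of $D_\mF$ in
total variation. Then $\prob{\be\in\cE}\leq\exp(-T^{\alpha/40})$, where the
probability is over $\be$ and the seed.
\item Hashing and recovery take $N(\log T)^{O(1)}$ operations, after a
preparation that takes time polynomial in $T$.
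\end{enumerate}
\end{prop}

That $\cE$ depends on $\mU$ only modulo $Q$ is what keeps the SNR out of the
block length. The number of matrices $\mU$ that can occur grows without bound
with the rate, but they fall into at most $T^C$ residue classes.

\section{The Code Construction}\label{sec:code}

We design the code for the mutual information $I_0:=R+T^{-1/2+\eps}$, and set
\[
\beta_0:=2^{I_0/(2n)},\qquad \eta:=\frac1{\rho\beta_0}.
\]
Two things remain to be arranged. The codewords must meet the power
constraint without a shaping loss, and the hash must be delivered to the
receiver.

\subsection{Shaping}

We use the integer points of a ball, indexed by shell mapping \cite{LFT94}.
The details are in Appendix~\ref{ap:shaping}.

\begin{prop}\label{prop:shaping}
Let $1\leq N\leq T/n$ and $D=dN$. There is a set $\cS_N\subset\ZZ^D$ such that
$\|\eta\bs\|^2\leq D/2$ for all $\bs\in\cS_N$, and
\begin{equation}\label{eq:shaping}
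|\cS_N|=2^{b(N)}\geq\frac c{\sqrt D}\left(\frac{\pi\eu}{\eta^2}\right)^{D/2}
\end{equation}
with $b(N)$ an integer. After a preparation that takes time polynomial in $T$,
a bijection between $\{0,1\}^{b(N)}$ and $\cS_N$ can be evaluated in both
directions in $O\left(N(R+(\log T)^C)\right)$ operations.
\end{prop}

The $N$ blocks of $\eta\bs$ occupy $nN$ symbols and have energy at most
$n^2N$, as the power constraint requires. By the definitions of $\eta$ and $h$,
\begin{equation}\label{eq:payload}
b(N)\geq N(h+nI_0)-C\log T .
\end{equation}
Comparing with \eqref{eq:hashlength}, each block carries about $nI_0$ bits
more than its hash costs.

\subsection{The Encoder}\label{sec:encoder}

A codeword consists of a short {\em header} and a few {\em segments} of
increasing length. The header carries the hash of the first segment, and each
segment carries the hash of the next. This way of combining shaping with a
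linear code is due to \cite{BM11}; see also \cite{MHU18}. It plays no part in
universality, and it needs only $O((\log T)^3)$ segments.

\subsubsection{The Header}

Let the header have $T_0$ symbols, where
$T^{1/2+3\alpha}\leq T_0<T^{1/2+3\alpha}+n$ and $n$ divides $T-T_0$.
\begin{itemize}
\item If $R\geq2\log T$, use the code of Proposition~\ref{prop:uncoded} with
length $T_0$ and rate $R-\log T$.
\item If $R<2\log T$, let $m_0=\lceil T^\alpha\rceil$. Use that code with
length $\lfloor T_0/m_0\rfloor$ and rate one, repeat it $m_0$ times, and pad
with zeros. Combining the repetitions gives the channel $\sqrt{m_0}\,\mH$.
Expanding the determinant in the eigenvalues of $\mH^*\mH$ shows that, for
$I(\mH)\geq R_0$,
\[
2^{I(\sqrt{m_0}\,\mH)}\geq m_0\left(2^{I(\mH)}-1\right)
\geq c\,T^\alpha2^{I(\mH)} .
\]
\end{itemize}
In both cases the header carries $b_0$ bits, with
\begin{equation}\label{eq:headerbits}
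b_0\geq cT^{1/2+2\alpha}\quad\mbox{and}\quad b_0\geq T_0(R-2\log T).
\end{equation}
Whatever these bits are, its error probability on a channel with
$\Delta:=I(\mH)-R\geq0$ is at most
\begin{equation}\label{eq:headererror}
CT\exp\left(-c\left(T^\alpha2^\Delta\right)^{1/(2n)}\right).
\end{equation}

\subsubsection{The Segments}

The remaining $(T-T_0)/n$ blocks are divided into segments of
\[
N_k=\left\lfloor T^{1/2+3\alpha/2}\left(1+(\log T)^{-2}\right)^{k-1}
\right\rfloor,\qquad k=1,2,\ldots,\kappa,
\]
blocks, except that the last segment is cut short when the blocks run out.
Thus $\kappa\leq C(\log T)^3$. For each segment we draw a seed for
Proposition~\ref{prop:hash} and a uniform {\em mask} of $b(N_k)$ bits. These are
drawn independently, once, and are then part of the code.

The encoder works from the last segment to the first. For segment $k$ it forms
a string of $b(N_k)$ bits, consisting of the hash of segment $k+1$ (absent if
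$k=\kappa$) followed by message bits. It adds the mask modulo two, maps the
result to a point $\bs^{(k)}\in\cS_{N_k}$, and transmits $\eta\bs^{(k)}$. The hash
of $\bs^{(1)}$ goes into the header, which is also filled up with message bits.

Each hash fits where it is placed. By \eqref{eq:hashlength} and
\eqref{eq:headerbits}, $a(N_1)\leq CT^{1/2+3\alpha/2}\log T\leq b_0$. For
$k<\kappa$, by \eqref{eq:hashlength} and \eqref{eq:payload},
\[
b(N_k)-a(N_{k+1})\geq N_k\left(nI_0-\frac h{(\log T)^2}\right)
-CT^{1/2+\alpha}\log T\geq0,
\]
because $I_0\geq R_0$ and $h=O(\log T)$. The number of message bits is
\begin{align}
b_0+\sum_{k=1}^\kappa\left(b(N_k)-a(N_k)\right)
&\geq T_0(R-2\log T)+(T-T_0)I_0-CT^{1/2+\alpha}(\log T)^4\nonumber\\
&\geq TR+\tfrac12T^{1/2+4\alpha}-CT^{1/2+3\alpha}\log T\;\geq\;TR.
\label{eq:rate}
\end{align}
Note that none of the losses in \eqref{eq:rate} is proportional to $R$.

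\subsection{The Decoder}\label{sec:decoder}

Suppose that $I(\mH)\geq I_0$, and let $C_1$ be a large constant. The decoder
has three steps.
\begin{enumerate}
\item Decode the header.

\item If $\Delta\geq C_1\log T$, apply the rounding decoder to every block of
every segment, read off the message, and stop.

\item Otherwise find by bisection a number $0<\theta\leq1$ with
$I_0\leq I(\theta\mH)\leq I_0+T^{-8}$. Replace $\mY$ by
$\theta\mY+\sqrt{1-\theta^2}\,\mW'$, where $\mW'$ is fresh noise. This simulates
the channel $\theta\mH$, which we rename $\mH$. Compute $\mB$ and $\mU$ as in
Proposition~\ref{prop:reduction}, and put $\mF:=\beta_0^{-1}\mB\mU$. Round the
entries of $\mF$ to multiples of $T^{-8}$ and rescale the result to have
determinant $\pm1$. Since $|\det\mF|=1+O(T^{-8})$, this gives a matrix
$\tilde\mF\in\cF$ with $\|\tilde\mF-\mF\|\leq CT^{-8}$. For each block compute
\begin{equation}\label{eq:front}
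\by_i:=\mU\rnd{\mU^{-1}\hat\bx_i/\eta-\rho T^{-2}\bz_i},
\qquad\bz_i\sim\cN(0,\mI),
\end{equation}
again with fresh noise. Then, for $k=1,\ldots,\kappa$, run the recovery procedure
of Proposition~\ref{prop:hash} on segment $k$ with $\tilde\mF$ and $\mU$. Undoing
the shaping and the mask reveals the message bits of that segment and the hash of
the next.
\end{enumerate}
If an estimate of $\bs^{(k)}$ falls outside $\cS_{N_k}$, the decoder declares an
error. The next proposition shows that one choice of the seeds and masks serves all
channels. Its proof is in Appendix~\ref{ap:allchannels}.

\begin{prop}\label{prop:allchannels}
With probability at least $1-\exp(-T^{\alpha/50})$, the seeds and masks have the
following property. For every $n_r$ and every $\mH$ with
$I_0\leq I(\mH)\leq I_0+T^{-8}$, the third step, when given the correct header, fails
with probability at most $\exp(-T^{\alpha/60})$.
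\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

First let $T$ be large, and fix seeds and masks as in
Proposition~\ref{prop:allchannels}. The header and each segment meet the power
constraint, and the rate is at least $R$ by \eqref{eq:rate}. Consider a channel with
$\Delta=I(\mH)-R\geq T^{-1/2+\eps}$.

If $\Delta<C_1\log T$, the error probability is at most \eqref{eq:headererror} plus
$\exp(-T^{\alpha/60})$. Since $T2^\Delta\leq T^{C_1+1}$, this gives \eqref{eq:main}
for a small enough $\delta$.

If $\Delta\geq C_1\log T$, then, because $\rho\leq T^C$ and $C_1$ is large,
\[
\eta\beta=\frac{2^{(I(\mH)-I_0)/(2n)}}\rho\geq2^{\Delta/(4n)}\geq T .
\]
Every block has norm at most $\sqrt{nT}$, so \eqref{eq:rounding} applies. The error
probability is at most \eqref{eq:headererror} plus $CT\exp(-c\,2^{\Delta/(2n)})$, and
\eqref{eq:main} follows again.

The bounds on complexity are the sums of those in Propositions~\ref{prop:reduction},
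\ref{prop:uncoded}, \ref{prop:hash} and \ref{prop:shaping}, together with $O(Tn_r)$
operations for the linear filtering and the cost of the bisection. For the latter,
$I(\theta\mH)$ is an increasing $2n$-Lipschitz function of $\log\theta$ that is below
$R_0$ at $\log\theta=-I(\mH)-C$. So $O(I(\mH)+\log T)$ steps are enough.

There remain the block lengths $T\leq T_1$, for a constant $T_1$. For these we use the
explicit code of Proposition~\ref{prop:uncoded}. If $\delta<1/(2n)$, then
\eqref{eq:uncoded} is at most $\exp(-(T_12^\Delta)^\delta)$ once $\Delta$ exceeds some
constant $C_2$. Taking $C\geq C_2\sqrt{T_1}$ in \eqref{eq:main} completes the proof.
\hfill$\Box$

\section{Conclusion}

Not knowing a slow fading MIMO channel costs the transmitter very little. One code works
on all channels whose mutual information is slightly above its rate. Its delay is nearly
the smallest possible for a single Gaussian channel, it does not grow with the SNR, and
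decoding takes quasi-linear time. The nonvanishing determinant, which characterizes
approximate universality, turns out to be the right starting point for exact
universality too: it confines the received lattice to a compact set, and random
sublattices then erase what is left of its shape.

Several questions remain. Our decoder evaluates Gaussian sums over lattices of dimension
$2n_t^2$, so its cost is not polynomial in the number of antennas. We do not know whether
such a cost is compatible with a vanishing gap and a delay independent of the SNR. It
would also be good to choose the sublattices deterministically, and to learn how small
the prime $p$ can be in practice.

\appendix

\section{Converse for the Block Length}\label{ap:converse}

We prove Proposition~\ref{prop:converse}. If $T<n$, the difference of two codewords is
annihilated by some nonzero row vector. Take $\mH$ to be a large multiple of this vector.
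The two messages give the same output distribution, so their error probabilities add up
to at least one.

For the second part, let $\mH=\sqrt P\,\mI$ and $N=nT$. Let $\imath$ be the natural
logarithm of the ratio of the channel density to the density of $N$ i.i.d.\
$\CN(0,1+P)$ variables. The decoding regions have total probability one under the latter
density. Hence, for every $\gamma$, the probability that decoding is correct and
$\imath\leq\gamma$ is at most $\eu^\gamma/M$, and
\[
\PP_e(\mH)\geq\prob{\imath\leq\gamma}-\eu^\gamma/M .
\]
For a codeword $\mX$, we have $\|\mX\|^2\leq N$ and
\[
\imath=N\ln(1+P)+\frac{P\left(\|\mX\|^2-\|\mW\|^2\right)
+2\sqrt P\,{\rm Re}\langle\mX,\mW\rangle}{1+P}.
\]
By the symmetry $\mW\mapsto-\mW$ and the central limit theorem, for large $N$ the event
that ${\rm Re}\langle\mX,\mW\rangle\leq0$ and $\|\mW\|^2\geq N+\sqrt N$ has probability
at least $0.07$. On this event
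$\imath\leq\gamma:=N\ln(1+P)-\sqrt N\,P/(1+P)$. If $I(\mH)=R+cT^{-1/2}$, then
$P\geq2^{R_0/n}-1$ and
\[
\frac{\eu^\gamma}M\leq\exp\left(c\sqrt T\ln2-\frac{P}{1+P}\sqrt{nT}\right).
\]
This is below $0.02$ when $c$ is small and $T$ is large.

\section{Proof of Theorem \ref{thm:conversion}}\label{ap:conversion}

\subsection{A Functional of Chains and Densities}

Fix $j$ and a value $(\zeta,t)$. Let $\xi=g_\mF(\be+M_j)/g_\mF(\be+M_{j-1})$ be the
posterior probability of the true coset. Given what the observer knows, the guess is
wrong with probability $q=\min(\xi,1-\xi)$. Independently of this, the quantizer outputs
$t$ with probability $(1-|Tq-t|)^+$. Hence
\[
P_{\mF,j}(\zeta,t)=\E\,\psi(\xi),\qquad
\psi(\xi):=q^\zeta(1-q)^{1-\zeta}\left(1-|Tq-t|\right)^+ .
\]
The function $\psi$ takes values in $[0,1]$ and is $(T+1)$-Lipschitz.

For a probability density $u$ on $\RR^d$ and a lattice $L$, write
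$u^L(\bz)=\sum_{\bv\in L}u(\bz+\bv)$. For a chain $L_\bullet$ define
\[
\Psi(L_\bullet,u):=\int_{\RR^d}u(\bz)\,
\psi\left(\frac{u^{L_j}(\bz)}{u^{L_{j-1}}(\bz)}\right)d\bz
=\int_{\RR^d/L_j}\chi\left(u^{L_j}(\bz),u^{L_j}(\bz+\bv)\right)d\bz,
\]
where $\bv\in L_{j-1}\setminus L_j$ and $\chi(a,b)=a\,\psi(a/(a+b))$. Both partial
derivatives of $\chi$ are bounded by $T+2$ in absolute value, and periodization does not
increase $L^1$ distances. So, for {\em every} chain,
\begin{equation}\label{eq:l1}
\left|\Psi(L_\bullet,u)-\Psi(L_\bullet,u')\right|\leq2(T+2)\,\|u-u'\|_1 .
\end{equation}
For an invertible matrix $\mA$, let $\gamma_\mA$ be the Gaussian density proportional to
$\exp(-\|\mA\bz\|^2)$. A change of variables shows that, for invertible $\mG$,
\begin{equation}\label{eq:change}
\Psi(\mG L_\bullet,\gamma_\mA)=\Psi(L_\bullet,\gamma_{\mA\mG}).
\end{equation}

Let $u_\mF(\bz):=D_\mF(\rnd\bz)$. This is a probability density, and since the $M_j$ lie
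in $\ZZ^d$ we have exactly $P_{\mF,j}(\zeta,t)=\E\,\Psi(M_\bullet,u_\mF)$. By the mean
value theorem, $\gamma_{\mF/\rho}(\rnd\bz)$ and $\gamma_{\mF/\rho}(\bz)$ differ by at most
$C/\rho$ in $L^1$, uniformly over $\cF$. Normalizing the former at most doubles the
difference, so
\begin{equation}\label{eq:riemann}
\left\|u_\mF-\gamma_{\mF/\rho}\right\|_1\leq C/\rho .
\end{equation}

\subsection{Proof of \eqref{eq:same}}

Put $\sigma=T^{1/d}$, so that $\rho=\sigma p^{1/d}$. For a lattice $L$ of covolume one, let
$f(L)\in[0,1]$ be the mean of $\Psi(L_\bullet,\gamma_{\mI/\sigma})$ over the chains on $L$.
The function $f$ does not involve $\mF$. By \eqref{eq:l1}, \eqref{eq:change} and
\eqref{eq:riemann},
\begin{equation}\label{eq:tohecke}
P_{\mF,j}(\zeta,t)
=\E\,\Psi\left(p^{-1/d}\mF M_\bullet,\gamma_{\mI/\sigma}\right)+O(T/\rho)
=\cT_pf(\mF\ZZ^d)+O(T/\rho).
\end{equation}

Let $\mG\in{\rm SL}_d(\RR)$ with $\|\mG-\mI\|\leq1/2$. Then
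$\|\gamma_{\mG/\sigma}-\gamma_{\mI/\sigma}\|_1=\|\gamma_\mG-\gamma_\mI\|_1\leq C\|\mG-\mI\|$.
By \eqref{eq:l1} and \eqref{eq:change} there is a constant $C_3\geq1$ such that, for all
$L$,
\[
|f(\mG L)-f(L)|\leq C_3T\,\|\mG-\mI\| .
\]
The same bound holds for $\cT_pf$, because $\mG$ maps the sublattices of $L$ onto those of
$\mG L$.

Now let $L=\mF\ZZ^d$ and $\theta=\left|\cT_pf(L)-\int f\,d\mu\right|\leq1$. On the set
\[
\left\{\mG L:\ \mG\in{\rm SL}_d(\RR),\ \|\mG-\mI\|\leq\theta/(2C_3T)\right\},
\]
the function $\cT_pf$ differs from $\int f\,d\mu$ by at least $\theta/2$. The lattices
$\mF\ZZ^d$ with $\mF\in\cF$ form a compact set, so $\mG\mapsto\mG L$ is injective on a
neighborhood of the identity that does not depend on $\mF$. Since ${\rm SL}_d(\RR)$ has
dimension $d^2-1$, the displayed set has measure at least $c(\theta/T)^{d^2-1}$.
Theorem~\ref{thm:cou} now gives
\[
\theta^2(\theta/T)^{d^2-1}\leq Cp^{-1/2}\leq CT^{-9d^2/2}.
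\]
As $d\geq2$, it follows that $\theta^{d^2+1}\leq CT^{-7d^2/2-1}\leq CT^{-3(d^2+1)}$. By
\eqref{eq:tohecke}, $P_{\mF,j}(\zeta,t)$ is within $CT^{-3}$ of $\int f\,d\mu$ for every
$\mF\in\cF$. This includes $\mF=\mI$, and \eqref{eq:same} follows.

\subsection{Proof of \eqref{eq:lossless}}

Let $\mF=\mI$, and let $h_2$ be the binary entropy function. We have
$\prob{\zeta=1|t}=\E[q|t]$, and $|q-\E[q|t]|\leq2/T$ because $|q-t/T|\leq1/T$. Hence
\[
H_{P_j^*}(\zeta|t)\leq\E\,h_2(q)+h_2(2/T)
=H\left(\be+M_j\,|\,\be+M_{j-1},M_\bullet\right)+h_2(2/T).
\]
Summing over $j$ with the chain rule,
\begin{equation}\label{eq:chainrule}
\sum_{j=1}^JH_{P_j^*}(\zeta|t)\leq H(\be)-H\left(\be+M_0\,|\,M_0\right)
+\frac{C(\log T)^2}T .
\end{equation}

The entropy $H(\be)$ equals the differential entropy of $u_\mI$. Comparing sums with
integrals, each coordinate has variance $\rho^2/2+O(\rho)$ under $u_\mI$. Since the Gaussian
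density maximizes entropy for a given variance, $H(\be)\leq h+C/\rho$.

To bound the second entropy, let $\be'$ be an independent copy of $\be$. A vector outside
$p\ZZ^d$ lies in $M_0$ with probability $(p^{d-1}-1)/(p^d-1)\leq1/p$. The coordinates of $\be$
are independent, and since $\rho\leq p$, each falls in a given residue class modulo $p$ with
probability at most $C/\rho$. Therefore
\[
\prob{\be-\be'\in M_0}\leq\frac1p+\frac C{\rho^d}=\frac{1+C/T}p .
\]
Shannon entropy is at least collision entropy, so Jensen's inequality gives
$H(\be+M_0\,|\,M_0)\geq\log p-C/T$. Substituting both bounds in \eqref{eq:chainrule} proves
\eqref{eq:lossless}.

\section{Proof of Proposition \ref{prop:hash}}\label{ap:hash}

\subsection{Computing the Posteriors}\label{ap:posterior}

Let $L$ be a lattice with $Q\ZZ^d\subset L\subset\ZZ^d$, and let $\bz\in\ZZ^d$ be reduced
modulo $Q$. We first show that $g_\mF(\bz+L)$ can be computed to within $T^{-16}$ in
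$(\log T)^{O(1)}$ operations.

Find an LLL-reduced basis of $\Lambda=\mF L/\rho$. Let $k$ be the last index whose
Gram--Schmidt length is at most one, with $k=0$ if there is none. Let $\Lambda'$ be generated
by the first $k$ basis vectors, and let $V$ be its span. In a reduced basis, successive
Gram--Schmidt lengths fall by a factor of at most $\sqrt2$. So those of $\Lambda'$ are at most
$2^{d/2}$, and its dual lattice $\Lambda'^{*}\subset V$ has a basis whose Gram--Schmidt lengths
are at least $2^{-d/2}$. The projection of $\Lambda$ on $V^\perp$ has a basis whose
Gram--Schmidt lengths exceed one.

The set $\mF\bz/\rho+\Lambda$ is a disjoint union of cosets $\ba+\bb(\ba)+\Lambda'$. Here $\ba$
runs over a translate of the projected lattice and $\bb(\ba)\in V$. Poisson summation over
$\Lambda'$ gives
\[
g_\mF(\bz+L)=\frac{\pi^{k/2}}{{\rm covol}(\Lambda')}\sum_\ba\sum_{\bv\in\Lambda'^{*}}
\eu^{-\|\ba\|^2-\pi^2\|\bv\|^2}\cos\left(2\pi\langle\bv,\bb(\ba)\rangle\right).
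\]
The factor in front is at most $C\rho^d\leq T^C$, and distinct pairs $(\ba,\bv)$ are at distance
at least $c$ from each other. Keeping only the terms with $\|\ba\|,\|\bv\|\leq\log T$ therefore
changes the value by at most $T^C\exp(-c(\log T)^2)\leq T^{-16}$. These terms can be listed one
Gram--Schmidt coordinate at a time, with $O(\log T)$ choices for each coordinate. This proves the
claim.

We use these values to form the posteriors of the two candidates, clipped to $[0,1]$ and set to
$1/2$ if the computed total is not positive. If $g_\mF(\be+M_{j-1})\geq T^{-10}$, the posteriors
are accurate to $T^{-5}$. The conditional distribution of $(\zeta,t)$, given what the observer
knows, then changes by at most $CT^{-4}$. Under $D_\mF$ the remaining case has probability at most
$\prob{\|\mF\be\|^2/\rho^2>10\ln T}\leq CT^{-5}$, because
$\E\exp(\|\mF\be\|^2/(2\rho^2))\leq C$. Thus the computed pair $(\zeta,t)$ has a distribution within
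$CT^{-4}$ of $P_{\mF,j}$. We always put lattices and cosets in a canonical form first, using the
Hermite normal form. The computed pair is then a function of $\mF$, the chain, the dither and $\be$
only.

\subsection{The Hash}

For each level choose a probability distribution $\Pi_j$ on $\{0,1\}\times\{0,\ldots,T\}$ such that,
at every point,
\begin{equation}\label{eq:reference}
\Pi_j\geq\left(1-\frac1T\right)P_j^*+\frac1{4T^2}.
\end{equation}
The right side has total mass at most $1-1/(3T)$. Such a $\Pi_j$ can therefore be found from values
of $P_j^*$ that are accurate to $T^{-3}$. These values are computed in polynomial time by summing
over all chains and all $\be$ with $\|\be\|\leq\rho\log T$. By \eqref{eq:reference}, $\Pi_j$ is a
mixture of $P_j^*$ and another distribution, the latter with weight $1/T$. Conditioning on the
component of the mixture gives
\begin{equation}\label{eq:mixture}
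H_{\Pi_j}(\zeta|t)\leq H_{P_j^*}(\zeta|t)+\frac1T+h_2(1/T).
\end{equation}

Write $N$ in base $\ell$. This divides the blocks into {\em groups}, whose sizes are powers of $\ell$
not below $\sqrt T$, and fewer than $\ell\sqrt T$ leftover blocks. There are fewer than $\ell$ groups
of each size. For each group and each level $j\geq1$, take the code of Theorem~\ref{thm:gry} for the
channel defined by $\Pi_j$.

The seed consists of a random chain for each block, a dither for each block and level, and a uniformly
chosen codeword for each group and level, all independent. The hash consists of
\begin{itemize}
\item the labels $\lambda_0$ of all the blocks, written as one integer of $\lceil N\log p\rceil$ bits;
\item for each group and each level $j\geq1$, the syndrome of the word formed by the labels $\lambda_j$
of the blocks in the group;
\item all the binary labels of the leftover blocks.
\end{itemize}
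A group of size $N'$ contributes at most $N'H_{\Pi_j}(\zeta|t)+N'^{1/2+\alpha}$ bits at level $j$. The
sum of $N'^{1/2+\alpha}$ over the groups is at most $CT^{1/2+\alpha}$. Since $J=O(\log T)$, the bounds
\eqref{eq:lossless} and \eqref{eq:mixture} give \eqref{eq:hashlength}. The change of radix for the labels
$\lambda_0$ takes $N(\log T)^{O(1)}$ bit operations, by divide and conquer with fast integer arithmetic.

\subsection{The Recovery Procedure}

For a block with chain $M_\bullet$, put $M'_\bullet=\mU^{-1}M_\bullet$. By \eqref{eq:sandwich}, this chain
depends on $\mU$ only through $\mU\bmod Q$. Since $\by_i=\bs_i-\mU\be_i$ is known, the cosets
$\bs_i+M_j$ and $\be_i+M'_j$ determine each other. For $j=0$ they are given by the hash.

Suppose that they are known at level $j-1$ for all the blocks of a group. In each block, guess
$\be_i+M'_j$ and compute $t_i$ as in Appendix~\ref{ap:posterior}, using the chain $M'_\bullet$. The guess
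translates into the value $\lambda_j\oplus\zeta_i$ for the label of that block. Adding the syndrome of the
guessed word to the syndrome in the hash yields the syndrome of $\bzeta=(\zeta_i)$. From this syndrome,
compute by a fixed rule a word $\bzeta_0$ that has the same syndrome.

Let $\bc$ be the codeword in the seed, and give $(\bzeta_0\oplus\bc,\bt)$ to the decoder of
Theorem~\ref{thm:gry}. This input equals $(\bc'\oplus\bzeta,\bt)$, where
$\bc'=\bzeta_0\oplus\bzeta\oplus\bc$ is a codeword. If the decoder returns $\bc'$, we learn $\bzeta$, and
with it the labels at level $j$.

After level $J$, each $\be_i$ is known modulo $2^\nu$, by \eqref{eq:sandwich}. The same is true for the
leftover blocks. As $2^\nu\geq4T\rho$, this determines $\be_i$, and hence $\bs_i$, when
$\|\be_i\|_\infty<2T\rho$.

Let $\cE$ be the set of $\be$ for which the binary decoder fails at some group and level when it is supplied
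with the correct cosets from the level before. The words $\bzeta$, $\bt$ and $\bc'$ are functions of $\be$, the
seed, $\mF$ and $\mU\bmod Q$. They do not involve $\bs$. This proves the first property, and the third is clear
from the description.

For the second property, fix a group of size $N'$ and a level $j$. The chains $M'_\bullet$ are again independent
random chains, so the pairs $(\zeta_i,t_i)$ are i.i.d. By the hypothesis on the $\be_i$,
Appendix~\ref{ap:posterior} and \eqref{eq:same}, their common distribution is at every point at most
\[
P_j^*+CT^{-3}\leq(1-1/T)^{-1}\,\Pi_j .
\]
The codeword $\bc'$ is uniform and independent of $(\bzeta,\bt)$. So the binary decoder fails with probability at
most $(1-1/T)^{-N'}\leq4$ times its error probability on the channel it was designed for. Since $N'\geq\sqrt T$,
this is at most $4\exp(-T^{\alpha/36})$. There are $O((\log T)^2)$ pairs of a group and a level, and the union
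bound finishes the proof.

\section{Proof of Proposition \ref{prop:shaping}}\label{ap:shaping}

Let $r=\sqrt{D/2}/\eta$. Since $2\leq D\leq2nT$ and $1/\eta\geq\rho\geq T^{18}$, we have $r\geq D^2$. Let $L$ be the
power of two with $D^2\leq r/L<2D^2$. Consider the points
\[
\bs=L\bt+\bu,\qquad\bu\in\{0,\ldots,L-1\}^D,\quad\bt\in\ZZ^D,\quad\|\bt\|\leq r/L-\sqrt D .
\]
They are distinct and have norm at most $r$. The unit cubes centered at the admissible $\bt$ cover the ball of radius
$r/L-2\sqrt D$. With $V_r$ the volume of the ball of radius $r$, the number of points is therefore at least
\[
V_r\left(1-2\sqrt D\,L/r\right)^D\geq V_r\left(1-2D^{-3/2}\right)^D\geq cV_r .
\]
By Stirling's formula,
\[
V_r=\frac{(\pi r^2)^{D/2}}{(D/2)!}\geq\frac c{\sqrt D}\left(\frac{\pi\eu}{\eta^2}\right)^{D/2}.
\]
We rank the admissible $\bt$ and keep an initial part whose size is the largest possible power of two. This loses a
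factor of at most two and gives \eqref{eq:shaping}.

The vector $\bu$ is read directly from the input bits, and $\log L=O(R+\log T)$. To rank $\bt$, order the vectors first
by squared norm, which is at most $4D^4$. Order the vectors of a given dimension and squared norm by the squared norm of
their first half, and then by the ranks of the two halves, defined recursively. Repeated halving of $D$ produces
$O(\log D)$ different dimensions. All the counts and partial sums of counts that are needed can thus be tabulated in time
polynomial in $D$. With these tables, a step of the recursion in dimension $k$ costs one binary search and one
multiplication or division of integers of $O(k\log D)$ bits. With fast integer arithmetic, ranking and its inverse take
$O(D(\log D)^C)$ bit operations in all.

\section{Proof of Proposition \ref{prop:allchannels}}\label{ap:allchannels}

As in the compound channel coding theorem \cite{RV68}, and its lattice version \cite{CLB18}, we reduce to finitely many
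channels. Here their number has to be polynomial in $T$ and independent of $R$.

We use one fact about Gaussian measures $\PP=\cN(\ba,\mS)$ and $\PP'=\cN(\ba',\mS')$ in any dimension. Suppose that
$\|\mS'^{-1/2}(\ba-\ba')\|\leq1$ and that $\mS'^{-1/2}\mS\mS'^{-1/2}-\mI$ has Frobenius norm at most $1/2$. Then, for every
event $E$,
\begin{equation}\label{eq:gauss}
\PP(E)\leq3\,\PP'(E)^{1/2}.
\end{equation}
Indeed, in suitable coordinates $\PP'$ is standard and $\PP$ has independent components $\cN(a_k,1+\tau_k)$, with
$\sum a_k^2\leq1$ and $\sum\tau_k^2\leq1/4$. The likelihood ratio has second moment
$\prod_k(1-\tau_k^2)^{-1/2}\exp\left(a_k^2/(1-\tau_k)\right)\leq9$ under $\PP'$, and \eqref{eq:gauss} is the Cauchy--Schwarz
inequality.

\subsection{Types of Channels}

Let $I_0\leq I(\mH)\leq I_0+T^{-8}$. We have $\mU^{-1}/\eta=\rho\,\mF^{-1}\mB$. By \eqref{eq:mmse} and \eqref{eq:front}, almost
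surely $\by_i=\bs_i-\mU\be_i$ with
\[
\be_i=\rnd{\rho\bv_i},\qquad\bv_i:=\mF^{-1}\mB(\bx_i-\hat\bx_i)+T^{-2}\bz_i .
\]
Given the codeword, the $\bv_i$ are independent and $\bv_i\sim\cN(\mA\bx_i,\mS)$, where
\begin{equation}\label{eq:asigma}
\mA:=\mF^{-1}\mB^{-*},\qquad
\mS:=\tfrac12\left((\mF^*\mF)^{-1}-\mA\mA^*\right)+T^{-4}\mI .
\end{equation}
Here $\|\mA\|\leq K$, and the eigenvalues of $\mS$ lie between $T^{-4}$ and $C$.

The {\em type} of $\mH$ consists of $\mU\bmod Q$ and the entries of $\mF$ and $\mA$ rounded to multiples of $T^{-8}$. There are at
most $T^C$ types. The type determines $\tilde\mF$. Together with the seed of a segment, it therefore determines the set $\cE$ of
Proposition~\ref{prop:hash} for that segment. For each type that occurs, fix one channel of that type, and denote its matrices by
$\mF'$, $\mA'$ and $\mS'$.

Fix a type and a segment of $N$ blocks, and let $D=dN$. For $\bs\in\cS_N$ and a given seed, define
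\[
\varphi(\bs):=\prob{\left(\rnd{\rho\bv_i'}\right)_{i\leq N}\in\cE},\qquad
\bv_i':=\mA'\eta(\bs_i+\bu_i)+\bw_i',
\]
where the $\bu_i$ are uniform on $[-1/2,1/2)^d$, the $\bw_i'$ are $\cN(0,\mS')$, and all are independent.

Let $\mH$ be any channel of this type, and suppose that the segment carries $\bs$. Given the $\bu_i$, the vectors $(\bv_i)$ and
$(\bv_i')$ are Gaussian in $\RR^D$. Their means differ by at most $C(T^{-8}+\eta)\sqrt D$. Their covariances differ by at most
$CT^{-8}\sqrt D$ in Frobenius norm and have no eigenvalue below $T^{-4}$. Since $D\leq2nT$, \eqref{eq:gauss} applies. Averaging over
the $\bu_i$ with Jensen's inequality,
\begin{equation}\label{eq:totype}
\prob{\be\in\cE\,|\,\bs}\leq3\,\varphi(\bs)^{1/2}\qquad\mbox{for every $\mH$ of the type.}
\end{equation}

\subsection{Averaging over the Code}

Fix a message. The string to which the mask of a segment is added depends only on the message and on the seeds and masks of later
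segments. So the point $\bs$ carried by the segment is uniform on $\cS_N$ and independent of the seed of that segment. The vector
$\bx'=\eta(\bs+\bu)$ then has density $1/(|\cS_N|\eta^D)$ on a set where
\[
\|\bx'\|^2\leq\left(\sqrt{D/2}+\eta\sqrt D/2\right)^2\leq D/2+1 .
\]
By \eqref{eq:shaping}, this density is everywhere at most $C\sqrt D\,\pi^{-D/2}\exp(-\|\bx'\|^2)$. At the cost of a factor $C\sqrt D$, we
may therefore replace $\bx'$ by an $\cN(0,\frac12\mI)$ vector that is independent of the seed. By \eqref{eq:asigma}, the $\bv_i'$ then become
i.i.d.\ with distribution
\[
\cN\left(0,\tfrac12(\mF'^*\mF')^{-1}+T^{-4}\mI\right).
\]
The density of $\rho\bv_i'$ is within $CT^{-4}$ of $\gamma_{\tilde\mF/\rho}$ in $L^1$. By \eqref{eq:riemann}, the distribution of
$\rnd{\rho\bv_i'}$ is within $T^{-3}$ of $D_{\tilde\mF}$ in total variation. Proposition~\ref{prop:hash} now gives
\[
\E\,\varphi(\bs)\leq C\sqrt D\,\exp(-T^{\alpha/40}),
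\]
where the expectation is over the seeds and masks.

Let $Z$ be the sum, over all types and all segments, of the mean of $\varphi(\bs)$ over the messages. It is a function of the seeds and masks,
and $\E Z\leq T^C\exp(-T^{\alpha/40})$. By Markov's inequality, $Z\leq\exp(-T^{\alpha/50})$ with probability at least $1-\exp(-T^{\alpha/50})$.

Fix seeds and masks for which this holds, and let $\mH$ be any channel with $I_0\leq I(\mH)\leq I_0+T^{-8}$. By \eqref{eq:totype} and Jensen's
inequality, the probability that $\be\in\cE$ in some segment is at most $3\kappa Z^{1/2}$. Next, $\|\be_i\|_\infty\geq2T\rho$ forces
$\|\bv_i\|\geq T$. The mean of $\bv_i$ has norm at most $K\sqrt{nT}$ and its covariance is bounded, so this happens in some block with probability
at most $CT\exp(-cT^2)$. If neither event occurs and the header is correct, the segments are recovered correctly one after another. The two
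probabilities add up to at most $\exp(-T^{\alpha/60})$, which proves the proposition.

\end{document}
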